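# Reasonable Time and Space, Simultaneously: From Random Access Machines to Call-by-Need

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do the textbook measures of time and space agree with those of Turing machines? The strict invariance thesis asks for one simulation with polynomial overhead in time and constant-factor overhead in space. We prove it for two standard measures that have resisted it. The first is the space of a random access machine, which charges for contents but not for addresses. Slot and van Emde Boas obtained the constant factor in 1984, at the price of exponential time. We obtain it in polynomial time. The second is the live heap of a functional program, with its pointers fully charged. We show that this measure, paired with the number of β-steps, is strictly reasonable for call-by-name, call-by-value, and call-by-need. Both results hold down to logarithmic space.

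## 1. Introduction

Complexity classes should not depend on the machine used to define them. The *invariance thesis* of Slot and van Emde Boas [SvEB84, SvEB88] makes this precise: reasonable models simulate each other within a polynomial overhead in time and a constant factor in space. In its *weak* reading, the two bounds may come from different simulations. In its *strict* reading, one simulation must meet both. The trouble with the strict reading comes from the names of memory cells.

**Random Access Machines and Addresses.** The textbook space of a random access machine (RAM) is the total length of the contents of the registers it uses [AHU74]. Addresses are not charged. In space $S$, a RAM may use $\Theta(S)$ registers whose addresses have $\Theta(S)$ bits each, so a Turing machine (TM) that lists them needs space $\Theta(S^2)$.

Slot and van Emde Boas removed the addresses by perfect hashing, but their simulation takes exponential time. This established only the weak thesis for the very model that prompted it. To our knowledge, the strict thesis has remained open for this measure.

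**The λ-Calculus and Pointers.** Functional programs are usually charged for their live heap [BG96, Cli98, GS99]. Here the names of cells are stored, as pointers, and they are charged. A tape of length $S$, kept as a linked list, then takes $\Theta(S\log S)$ bits.

Accattoli, Dal Lago, and Vanoni [ADLV24] gave the first reasonable measure for the λ-calculus that reaches logarithmic space. Their Space KAM gives up the sharing of data structures, and can take time exponential in the number of β-steps. They regard machines with shared closures as unreasonable for space. In particular, their technique does not cover call-by-need, which cannot do without sharing.

**Contribution.** We show that both textbook measures satisfy the strict thesis.

**Theorem 1.1.** *The following deterministic models simulate each other with polynomial overhead in time and, in the same simulation, constant-factor overhead in space, for all space bounds from logarithmic upward.*

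1. *Multitape Turing machines.*
2. *Random access machines, with logarithmic-cost time and with space that does not charge for addresses.*
3. *The λ-calculus under call-by-name, call-by-value, or call-by-need, with the number of β-steps as time and the live heap, in bits, as space.*

This is the conjunction of Theorems 6.1 and 9.1. We also determine the exact power of a heap: on inputs of length $n$, having $w$ live words is equivalent to having $\Theta(w\log(w+n))$ cells of tape (Corollary 9.2).

**Key Ingredients.** The two halves rest on opposite facts.

1. *Addresses can be forgotten.* A deterministic run can be replayed. A hash table that is correct for a prefix of the run therefore gives access to all the addresses of that prefix, although it stores none. This is enough to build the next table.
2. *Pointers can be filled.* A pointer into an immutable list of length $N$ can hold $\log N$ bits of a tape. A pure program can thus make use of every bit that it is charged for.

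**Scope.** The proofs are elementary, and the polynomial overheads are not meant to be practical. Determinism is needed for RAMs, unless the exponential time hypothesis fails (Proposition 6.2). The negative statements of [ADLV24] about shared closures are correct for the encoding of TMs used there. We change the encoding and keep a conventional machine.

**Related Work.** Hashing the addresses and re-running the computation to check the hash function are ideas of [SvEB88]. Our hash family and its collision bound come from Fredman, Komlós, and Szemerédi [FKS84]. Trees on hashed keys go back to Coffman and Eve [CE70]. What we add is the construction of each index from the previous one, in polynomial time and linear space.

Van Emde Boas [vEB89] showed that $m$ nodes of a *mutable* pointer machine can simulate $m\log m$ cells of tape. Pointers into the input serve as counters in multihead automata [Har72] and in Jones's read-only programs [Jon99]. Section 8 combines these two ideas in an immutable heap, uniformly for all space bounds.

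Forster, Kunze, and Roth [FKR20] proved the strict thesis for weak call-by-value, with term size as space. Their result starts at linear space and interleaves two evaluators. It is explained in [ADLV24] how the same interleaving applies to the Space KAM.

## 2. Strict Invariance, and the Place of Our Results

**Why the Strict Reading Matters.** The weak thesis makes $\mathsf L$, $\mathsf P$, and $\mathsf{PSPACE}$ independent of the model. It says nothing about algorithms that are fast and small at once. For instance, it does not transfer $\mathsf{SC}$, the class of problems solvable in polynomial time and polylogarithmic space simultaneously. The strict thesis transfers such classes, and it preserves the space bound up to a constant factor.

**Measures versus Encodings.** A measure is reasonable when suitable simulations *exist*. One wasteful encoding of TMs does not show that a measure is unreasonable, and one wasteful representation of the memory does not either. In both halves of this paper the measure is the traditional one, and only the simulation is new.

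## 3. Overview of the Obstacles and of Their Removal

For RAMs, the hard direction is the simulation *by* TMs. There are two obstacles.

- *Circularity.* Choosing a hash function requires the addresses, and computing the addresses requires a hash function. We proceed one access at a time. A function that is injective on the first $t$ addresses lets us run correctly until address $t+1$ appears.
- *Exponential search.* A perfect hash function with a range of size $O(S)$ has a description of $\Theta(S)$ bits, too long to find by enumeration. We enumerate only a seed of $O(\log S)$ bits. The rest of the description is a tree that we compute.

For the λ-calculus, the hard direction is the simulation *of* TMs. Again there are two obstacles.

- *Pointers are opaque.* A term cannot inspect the bits of a pointer. It can, however, measure the distance from the pointer to the end of a list.
- *The list is charged too.* We use the input as the list, since it is part of the code and costs nothing. We extend it by one heap cell for each pointer stored.

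## 4. Preliminaries

Inputs are binary strings $i$, and $n$ always denotes $|i|$. Logarithms are in base 2, and $\lg n$ abbreviates $\log(n+2)$. A TM is deterministic. It has a read-only two-way input tape, finitely many work tapes, and an answer in $\{0,1\}$. Only the work tapes count as space. Hidden constants may depend on the simulated program, but never on the input.

**Definition 4.1 (Strict simulation).** A model $Y$ *strictly simulates* a model $X$ if every program $P$ of $X$ has a counterpart $Q$ in $Y$ with the following properties.

- If $P$ answers $b$ on input $i$ in time $T$ and space $S$, then $Q$ answers $b$ in time $\mathrm{poly}(T+n)$ and space $O(S+\lg n)$.
- If $P$ diverges on $i$, so does $Q$.

A pair of time and space measures for a model is *strictly reasonable* if the model and TMs strictly simulate each other.

The definition concerns single runs, so no constructibility assumption is needed.

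**Strings and Booleans as Terms.** We use the Scott encoding of strings, as in [ADLV24]:

$$
\overline{\varepsilon}=\lambda x_0.\lambda x_1.\lambda x_\varepsilon.\,x_\varepsilon,
\qquad
\overline{bs}=\lambda x_0.\lambda x_1.\lambda x_\varepsilon.\,x_b\,\overline s .
$$

The answer $b$ is the term $B_b=\lambda x_0.\lambda x_1.x_b$. A program is a closed term $t$, and it is run on $i$ by evaluating $t\,\overline i$. We write $|t|$ for the number of constructors of $t$.

## 5. Tables without Keys

We first treat a model that isolates the role of addresses.

**Definition 5.1 (Table machine).** A *table machine* is a TM with two distinguished work tapes, for a *key* and for *data*. It also has a table from binary strings to binary strings, whose entries are initially empty. There are two additional kinds of step.

- *Get* overwrites the data tape with the entry at the current key.
- *Put* overwrites that entry with the data tape.

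Both are *accesses* to that key. The time of a run is its number of steps. Its space is the space of the work tapes plus

$$
\sum_{a\text{ accessed}}\bigl(1+\text{the largest length of the entry at }a\bigr).
$$

**Theorem 5.2 (Keys are free).** *TMs strictly simulate table machines. A run with time $T$ and space $S$ is simulated in time $T^2\cdot\mathrm{poly}(S+\lg n)$ and space $O(S+\lg n)$.*

The proof takes the rest of this section. Fix a halting run with time $T\ge1$ and space $S\ge1$. Let $a_1,\dots,a_K$ be the keys that it accesses, in order and with repetitions. We identify a key with the number obtained by writing a 1 in front of it. Three bounds are immediate.

- There are at most $S$ distinct keys. All are below $2^{S+1}$, since each appears on a work tape.
- Each step lengthens a tape by at most one, or copies a string written earlier. Hence $S=O(T^2)$, and the time bound in the theorem is polynomial in $T+n$.
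- The set of accessed keys is fixed, so the run ranges over at most $(n+2)2^{O(S)}$ configurations. None repeats, so $\log T=O(S+\lg n)$.

**Indexes.** Let $p$ be a prime and let $1\le\alpha<p$. Write $\mathrm{bits}(a)$ for the binary expansion of $\alpha a\bmod p$, least significant digit first, followed by infinitely many zeros.

An *index* is a triple $(p,\alpha,\tau)$, where $\tau$ is a finite binary tree in which every internal node has two children. We name nodes by binary words. For every number $a$, exactly one leaf of $\tau$ is a prefix of $\mathrm{bits}(a)$, and we call it $\mathrm{leaf}(a)$. The index *separates* a set $A$ if $\mathrm{leaf}$ is injective on $A$.

Given $A$, $p$, and $\alpha$, call a word *crowded* if it is a prefix of $\mathrm{bits}(a)$ for two distinct elements $a$ of $A$. Prefixes of crowded words are crowded. If there are finitely many crowded words, they are the internal nodes of a tree $\tau$. The leaves of $\tau$ are not crowded, so $(p,\alpha,\tau)$ separates $A$.

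**Lemma 5.3 (Small indexes exist).** *Let $s\ge2$, and let $A$ be a set of at most $s$ numbers below $2^s$. For some $p$ among the first $s^3$ primes and some $1\le\alpha<p$, there are at most $4s$ crowded words.*

*Proof.* The product of the positive differences between elements of $A$ is at most $2^{s^3/2}$. It therefore has at most $s^3/2$ distinct prime factors. Choose $p$ among the first $s^3$ primes so that it divides none of these differences.

Choose $\alpha$ uniformly in $\{1,\dots,p-1\}$. Fix $a\ne a'$ in $A$ and $d\ge0$. Suppose that $\mathrm{bits}(a)$ and $\mathrm{bits}(a')$ agree on their first $d$ digits. Then

$$
z=(\alpha a\bmod p)-(\alpha a'\bmod p)
$$

is a nonzero multiple of $2^d$ with $|z|\le p-1$. There are at most $2(p-1)/2^d$ such values $z$. Each determines $\alpha$, through $\alpha(a-a')\equiv z\pmod p$. So the agreement has probability at most $2/2^d$.

The expected number of crowded words of length $d$ is therefore at most $\binom s2\cdot 2/2^d\le s^2/2^d$. Their number is also at most $2^d$. The expected total is at most

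$$
\sum_{2^d\le s}2^d+\sum_{2^d>s}\frac{s^2}{2^d}\le 2s+2s,
$$

and some $\alpha$ achieves this bound. ∎

**Representing an Index.** Call an index *small* if $p$ is among the first $(S+1)^3$ primes and $\tau$ has at most $4(S+1)$ internal nodes. By Chebyshev's bound, $p=\mathrm{poly}(S)$. We store $\tau$ in preorder, with one bit per node that says whether the node is internal. A small index thus takes $O(S)$ bits.

A preorder scan needs to remember only the name $w$ of the current node. After an internal node, the next name is $w0$. After a leaf, delete the trailing ones of $w$ and turn the last zero into a one. The scan ends if there is no zero. Hence the rank of $\mathrm{leaf}(a)$ among the leaves is computable in space $O(S)$ and time $\mathrm{poly}(S)$.

**Lemma 5.4 (Replay).** *Given $t\le K$ and a small index separating $\{a_1,\dots,a_t\}$, a TM can produce $a_1,\dots,a_t$ one at a time. It then produces $a_{t+1}$ if $t<K$, and the answer of the run if $t=K$. It uses space $O(S+\lg n)$ and time $T\cdot\mathrm{poly}(S+\lg n)$.*

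*Proof.* Run the table machine from the start, counting accesses. Replace the table by a list with one initially empty entry for each leaf. Serve an access to $a$ with the entry of $\mathrm{leaf}(a)$. Stop just before access $t+1$, or when the machine halts.

During the first $t$ accesses, distinct keys use distinct entries. By induction on the number of steps, the simulated configuration is the true one until we stop. At that point, either the machine has halted or $a_{t+1}$ is on the key tape.

The list has $O(S)$ separators and contents of total length at most $S$. Locating and replacing an entry takes time $\mathrm{poly}(S)$. The counter takes $O(\log T)$ bits. Rewinding the input afterwards takes at most $T$ steps. ∎

**Lemma 5.5 (Rebuild).** *Given $t<K$ and a small index separating $\{a_1,\dots,a_t\}$, a TM can compute a small index separating $A=\{a_1,\dots,a_{t+1}\}$. It uses space $O(S+\lg n)$ and time $T\cdot\mathrm{poly}(S+\lg n)$, and it need not know $S$.*

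*Proof.* Consider a candidate pair $(p,\alpha)$ and a word $w$. One replay with the *old* index decides whether $w$ is crowded for $A$ and the candidate. Store the first key $a$ such that $w$ is a prefix of $\mathrm{bits}(a)$, and watch for a different key with the same property. Only one key is stored.

Now try $s=2,3,\dots$ in turn. For each $s$, try each of the first $s^3$ primes $p$ and each $1\le\alpha<p$. Generate the tree of the candidate in preorder, using one replay to decide whether each node is internal. Abandon the candidate if more than $4s$ internal nodes appear. Return the first tree that is completed, together with $p$ and $\alpha$.

A completed tree has no crowded leaf, so the new index separates $A$. By Lemma 5.3, the search ends with $s\le S+1$. The new index is therefore small, and there are $\mathrm{poly}(S)$ replays in all.

At any moment we store two indexes, one node name of length $O(S)$, one key, a constant number of counters, and the memory of one replay. ∎

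*Proof of Theorem 5.2.* Begin with $t=0$ and the index $(2,1,\tau)$, where $\tau$ is a single leaf. Replay the run. If the replay produces an answer, return it. Otherwise rebuild the index, erase the old one, increment $t$, and repeat.

There are $K+1\le T+1$ rounds. Every index is small, so space does not accumulate between rounds. The bounds follow from Lemmas 5.4 and 5.5.

If the table machine diverges, the same arguments apply to every finite prefix of its run. All replays are then faithful, and none produces an answer. ∎

## 6. Random Access Machines are Strictly Reasonable

**The Model.** A RAM [CR73, AHU74] has a finite program and registers $R_0,R_1,\dots$ holding natural numbers, initially zero. Its instructions can:

- load a constant, or apply an operation to two registers;
- load or store indirectly, that is, $R_j:=R_{R_k}$ or $R_{R_j}:=R_k$;
- branch on zero, or halt with an answer;
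- read the input symbol whose position is held in a register, obtaining an end marker beyond the input.

The operations form a finite set that contains addition and truncated subtraction. Each must be computable in polynomial time and linear space. Multiplication, division, and bitwise operations are thus allowed.

Let $\mathrm{len}(x)$ be the number of binary digits of $x$, with $\mathrm{len}(0)=1$. An instruction takes time one plus the lengths of the addresses and values involved. A register is *used* if the run reads or writes it. The space of the run is

$$
\sum_{a\text{ used}}\ \max\ \mathrm{len}(R_a),
$$

where the maximum is taken over the run. The address $a$ does not contribute.

**Theorem 6.1.** *These time and space measures for RAMs are strictly reasonable.*

*Proof.* Consider a RAM run with time $T$ and space $S$. A table machine simulates it by keeping $R_a$ in the entry with key $a$, an empty entry standing for zero.

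Each instruction makes a constant number of accesses and handles a constant number of numbers. Each of these numbers, addresses included, is a constant of the program or the content of a used register at some time. So the work tapes take space $O(S)$, and the entries take space $O(S)$ as well. The time is $\mathrm{poly}(T+n)$. Theorem 5.2 now gives the required TM.

Conversely, consider a TM run with time $T$ and space $S$. A RAM keeps one tape cell per register, interleaving the tapes, and keeps the head positions in fixed registers. It uses space $O(S+\lg n)$ and time $O(T\log(S+n+2))$. ∎

**The Definition of Space Matters.** A register that has been used stays charged for at least one bit. Some such convention is needed. Wiedermann [Wie90] showed that counting only the size of the current configuration lets space $O(\sqrt S)$ simulate space $S$ in the standard measure.

**Determinism Matters.** Our proof depends on replaying the run. The exponential time hypothesis [IP01] implies that 3-SAT on $v$ variables cannot be decided in time $2^{o(v)}\mathrm{poly}(n)$. Under this hypothesis, nondeterministic RAMs fail even the weak thesis.

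**Proposition 6.2.** *Suppose that nondeterministic TMs simulate nondeterministic RAMs of space $S$ in space $O(S+\lg n)$. Then 3-SAT on $v$ variables is decidable in deterministic time $2^{O(\sqrt v)}\mathrm{poly}(n)$.*

*Proof.* Let $k=\lceil\sqrt v\rceil$, and split an assignment into $k$ blocks of $k$ bits. For each $j<k$, the RAM guesses the value $w$ of block $j$ and writes 1 at address $c+j2^k+w$. The constant $c$ keeps these addresses apart from the scratch registers.

The RAM then checks the clauses. To read block $j$, it guesses $w$ again, and rejects at once unless the corresponding register holds 1.

Every run uses $k+O(1)$ registers and space $O(k+\lg n)$. The assumed TM therefore has $2^{O(k)}\mathrm{poly}(n)$ configurations, and we can search them. ∎

## 7. The Heap Machine

We now turn to the λ-calculus. The machine in this section is conventional. For call-by-need it is a variant of Sestoft's machine [Ses97]. For call-by-name it follows the scheme that [ADLV24] calls the Closure KAM.

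**States.** The *code* $t_0$ is a closed term. Every term in a state is an occurrence of a sub-term of $t_0$, and variables are identified with their binders. The letter $v$ ranges over abstractions.

- An *environment* $e$ is a finite map from variables to addresses.
- A *closure* is a pair $(t,e)$.
- The *heap* $H$ maps finitely many addresses to closures or to a *hole*. Its entries are called *cells*.
- The *stack* $\pi$ holds addresses $a$, update markers $\#a$, and frames $\langle t,e\rangle$.

A state is a triple $(t,e,\pi)$ together with a heap. Initially $t=t_0$ and everything else is empty.

**Parameters.** The machine has a *strategy*, which is name, value, or need. It also has one of two *policies*, which defines the environment $e|_t$ passed to a sub-term $t$.

- Under *trim*, $e|_t$ is the restriction of $e$ to the free variables of $t$.
- Under *keep*, $e|_t$ is empty if $t$ is closed, and is all of $e$ otherwise.

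All our results hold for the six combinations.

**Transitions.**

| | Source | Target | Condition and effect |
|---|---|---|---|
| $\mathsf{sea}_1$ | $(t\,x,e,\pi)$ | $(t,e\vert_t,e(x)\cdot\pi)$ | |
| $\mathsf{sea}_2$ | $(t\,u,e,\pi)$ | $(t,e\vert_t,a\cdot\pi)$ | $u$ is an abstraction, or $u$ is an application and the strategy is name or need. Set $H(a):=(u,e\vert_u)$ for a fresh $a$. |
| $\mathsf{sea}_3$ | $(t\,u,e,\pi)$ | $(u,e\vert_u,\langle t,e\vert_t\rangle\cdot\pi)$ | $u$ is an application and the strategy is value. |
| $\beta$ | $(\lambda x.t,e,a\cdot\pi)$ | $(t,e[x\mapsto a]\vert_t,\pi)$ | |
| $\mathsf{sub}$ | $(x,e,\pi)$ | $(u,e',\pi)$ | $H(e(x))=(u,e')$, and either $u$ is an abstraction or the strategy is name. |
| $\mathsf{force}$ | $(x,e,\pi)$ | $(u,e',\#a\cdot\pi)$ | $a=e(x)$, $H(a)=(u,e')$, $u$ is an application, and the strategy is need. Make $H(a)$ a hole. |
| $\mathsf{upd}$ | $(v,e,\#a\cdot\pi)$ | $(v,e,\pi)$ | Set $H(a):=(v,e)$. |
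| $\mathsf{ret}$ | $(v,e,\langle t,e'\rangle\cdot\pi)$ | $(t,e',a\cdot\pi)$ | Set $H(a):=(v,e)$ for a fresh $a$. |

A run is *complete* if it goes from the initial state to a state whose term is an abstraction and whose stack is empty.

The $\beta$ transitions correspond to the β-steps of weak call-by-name, right-to-left weak call-by-value, or call-by-need, respectively. This correspondence is standard [Ses97, SGM02, ABM14]. It explains the time measure below, and no proof depends on it.

**Invariants.** The following facts hold by induction on the run.

- Every environment covers the free variables of its term, and no cell holds a variable.
- The holes are exactly the cells with a marker on the stack.
- The heap is acyclic. Moreover, if $\#a$ is on the stack, then $a$ is not reachable from the current environment or from any address above that marker.

Only $\mathsf{force}$ and $\mathsf{upd}$ need attention in the last item. For $\mathsf{force}$, acyclicity gives the property for the new marker. For $\mathsf{upd}$, the new edges lead to cells that reach no marked address. They create no cycle, and no path to a remaining marked address.

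A complete run therefore ends with an acyclic heap that has no holes. Its *result* is the final term, with each free variable replaced recursively by the closure that it points to.

**Definition 7.1 (Time and space).** A cell is *live* if it is reachable from the current environment or from the stack. The number of *words* of a state is the sum of:

- $1+|\mathrm{dom}(e)|$ for the current closure, for each frame, and for each live closure in the heap, where $e$ is the respective environment;
- 1 for each other stack item and each live hole.

For a complete run $\rho$, let $W(\rho)$ be the largest number of words of its states. Define

$$
T(\rho)=\text{the number of }\beta\text{ transitions},
\qquad
S(\rho)=W(\rho)\cdot\log\bigl(W(\rho)+|t_0|\bigr).
$$

Every word is thus charged the full width needed to address the code and the heap.

**Lemma 7.2 (Length of runs).** *A complete run $\rho$ has at most $10\,T(\rho)+1$ transitions, and $W(\rho)=O((T(\rho)+1)|t_0|)$.*

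*Proof.* Write $T$ for $T(\rho)$. Each $\mathsf{sea}$ transition pushes an address or a frame. A frame leaves the stack only by becoming an address, through $\mathsf{ret}$. An address leaves only through $\beta$. The final stack is empty, so there are exactly $T$ transitions $\mathsf{sea}$. There are then at most $T$ transitions $\mathsf{ret}$ and at most $T$ allocations.

A cell is forced at most once, since it is then updated with an abstraction. So there are at most $T$ transitions $\mathsf{force}$ and at most $T$ transitions $\mathsf{upd}$.

No cell holds a variable, so two $\mathsf{sub}$ transitions are never consecutive. There are therefore at most $5T+1$ of them. Finally, an environment has at most $|t_0|$ entries. ∎

**Proposition 7.3 (TMs simulate the heap machine).** *There is a TM that, given a closed term $t_0$ with a complete run $\rho$, computes the live part of the final state. It uses time $\mathrm{poly}(T(\rho)+|t_0|)$ and space $O(S(\rho))$. It diverges if the run is infinite.*

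*Proof.* The code is on the input tape, in prefix notation with de Bruijn indices. Represent sub-terms and binders by input positions, each of $O(\log|t_0|)$ bits. Counting is enough to find the end of a sub-term, and hence its children and the binders above it. In particular, freeness and closedness can be tested in logarithmic space.

Store the current closure, the stack, and a list of cells with their addresses. After each transition, mark the live cells by repeated passes over the list, and delete the others. Always allocate the least unused address. Addresses are then at most $W(\rho)+1$.

A transition builds a constant number of environments, each at most one entry longer than an existing one. So the TM holds $O(W(\rho))$ words, each of $O(\log(W(\rho)+|t_0|))$ bits. A transition and the collection after it take time polynomial in $W(\rho)+|t_0|$. Lemma 7.2 gives the time bound. ∎

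A final state may be exponentially smaller than its result. The definition of reasonable cost model in [ADLV24] therefore asks that results be accessible without unfolding them. Both of its conditions hold here. A much faster algorithm for the first is given in [CAC19].

**Proposition 7.4 (Inspecting results).** *Equality of the results of two final states is decidable in polynomial time. The constructor at a given path in a result is computable in space logarithmic in the sizes of the code, the state, and the path.*

*Proof.* Consider pairs consisting of a closure of the state and a position in its term. Identify a free occurrence of a variable with the root of the closure that it points to. This gives an acyclic graph of polynomial size whose unfolding is the result.

Each node is labelled by an application, an abstraction, or a de Bruijn index. The indices are those of the code, since only closed terms are substituted. Equality of two unfoldings is decided by dynamic programming on pairs of nodes. Following a path requires only the current node and a position in the path. ∎

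## 8. Encoding Tapes in Pointers

We describe the encoding in a small first-order language. Its translation into terms is routine and is given in Appendix A.

**Pointer Programs.** A *pointer program* has finitely many registers, all initially holding the input. A value is either an *atom*, which is a suffix of the input, or an immutable *record*. Records have the form $0\cdot y$ or $\langle y,z\rangle$, where $y$ and $z$ point to values. A *string* is an atom, or a record $0\cdot y$ where $y$ is a string.

An instruction can:

- copy a register;
- allocate a record of either form;
- load the two fields of a pair;
- branch on whether a string is empty, starts with 0, or starts with 1, loading its tail if it has one;
- halt with an answer.

We consider only runs in which instructions are applied to values of the right form. A record is *live* if it is reachable from a register. Atoms are not records.

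**Lemma 8.1 (Compilation).** *Every pointer program $P$ has a closed term $\overline P$ with the following property, for each strategy and policy. Suppose that $P$ answers $b$ on input $i$ after $K$ instructions, with at most $m$ live records at any time. Then the run $\rho$ from $\overline P\,\overline i$ is complete, with result $B_b$, and*

$$
T(\rho)=O(K),\qquad W(\rho)=O(m+1).
$$

*If $P$ diverges, the run is infinite.*

**Rulers and Numerals.** Suppose that a register holds a string $R$ of length $N\ge1$. We call $R$ a *ruler*. A *numeral* on $R$ is a pointer to $R$ or to one of its iterated tails. Its value is its length, a number between 0 and $N$. A numeral keeps alive no record outside $R$.

**Lemma 8.2 (Arithmetic without allocation).** *Each of the following takes $O(N^2)$ instructions, a constant number of scratch registers, and no allocation, provided that its result lies between $0$ and $N$:*

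- *producing a fixed constant, and testing equality with a fixed constant or with $N$;*
- *predecessor, successor, and quotient and remainder by 2;*
- *testing $2x+1\le N$, and computing $2x+b$ for a bit $b$.*

*Proof.* The zero test and the predecessor are a single branch instruction. To compute $N-x$, take tails of $x$ and of a copy of $R$ in parallel until $x$ is empty. This gives $0=N-N$, the test $x=N$, and the successor $x+1=N-((N-x)-1)$, each in $O(N)$ instructions.

Constants are obtained and tested by successors and predecessors. To halve $x$, take tails of $x$ two at a time while incrementing a numeral that starts at zero. To double $x$, increment a copy of $x$ once for each tail of $x$. Testing for $N$ before each increment detects overflow. ∎

**Packed Stacks.** A numeral $x\ge1$ denotes the word formed by its binary digits after the leading 1. We represent a stack of bits by three registers:

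- a list $L$ of numerals $x_m,\dots,x_1$, built from pairs;
- a ruler $R=0^{m+3}\cdot i$, of length $N_m=n+m+3$;
- a numeral $x\ge1$ on $R$.

The content of the stack is the concatenation of the words denoted by $x_1,\dots,x_m,x$. Its top is the last bit. Initially $m=0$ and $x=1$. The empty list is any atom, and it is never inspected.

*Push $b$.* If $2x+1\le N_m$, set $x:=2x+b$. Otherwise set

$$
L:=\langle x,L\rangle,\qquad R:=0\cdot R,\qquad x:=2+b .
$$

*Pop, from a nonempty stack.* If $x=1$, first load $x$ and $L$ from the pair $L$, and replace $R$ by its tail. Then return $x\bmod2$ and set $x:=\lfloor x/2\rfloor$.

After each operation, we reset the scratch registers to the input.

A numeral enters $L$ only when $2x+1>N_m\ge3$. It is then at least 2, so it denotes a nonempty word. This makes the pop correct. The ruler grows and shrinks together with the list, so every stored numeral points into the current ruler. The representation therefore has exactly $2m+3$ records.

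**Lemma 8.3 (Density).** *A packed stack that contains $h$ bits and has $m$ stored numerals satisfies*

$$
m\log(n+m+2)\le 12h .
$$

*Proof.* The numeral $x_j$ was stored when the ruler had length $N=n+j+2$. It satisfies $x_j\ge N/2$ and $x_j\ge2$. The word that it denotes has length

$$
\lfloor\log x_j\rfloor\ \ge\ \max(1,\log N-2)\ \ge\ \tfrac13\log N .
$$

At least $m/2$ of the indices $j$ satisfy $j\ge m/2$. For each of them,

$$
n+j+2\ \ge\ \frac{n+m}{2}+2\ \ge\ \sqrt{n+m+2}.
$$

Summing over these indices gives $h\ge\frac m2\cdot\frac16\log(n+m+2)$. ∎

**Theorem 8.4 (The heap machine simulates TMs).** *Every TM $M$ has a closed term $\overline M$ with the following property. If $M$ answers $b$ on input $i$ in time $T\ge1$ and space $S\ge1$, then the run $\rho$ from $\overline M\,\overline i$ is complete, with result $B_b$, and*

$$
T(\rho)=T\cdot\mathrm{poly}(n+S),\qquad S(\rho)=O(S+\lg n).
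$$

*If $M$ diverges, the run is infinite.*

*Proof.* We describe a pointer program and apply Lemma 8.1. The state of $M$ is kept in the program counter.

Represent each work tape by two packed stacks, one for each side of the head. Code each tape symbol, and a bottom marker, by a fixed number of bits. One step of $M$ takes a constant number of stack operations, and every stack has height $O(S)$.

Represent the input head at position $j$ by the numeral $n+1-j$ on the ruler $0\cdot i$. The values $n+1$ and $0$ stand for the two end markers. For any other value, the first symbol of the numeral is the symbol being read. The head moves by predecessor and successor.

Let $m$ be the largest number of numerals ever stored in one stack. Lemma 8.3 gives

$$
m\log(n+m+2)=O(S). \tag{1}
$$

There are $O(m+1)$ live records at all times, so $W(\rho)=O(m+1)$. The code has size $O(n+1)$. Hence

$$
S(\rho)=O\bigl((m+1)\log(n+m+2)\bigr)=O(S+\lg n).
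$$

All rulers have length $O(n+S)$. By Lemma 8.2, a step of $M$ takes $O((n+S)^2)$ instructions, which gives the time bound. ∎

## 9. The Heap Machine is Strictly Reasonable

**Theorem 9.1.** *For call-by-name, call-by-value, and call-by-need, and for both policies, the measures $T(\rho)$ and $S(\rho)$ are strictly reasonable.*

*Proof.* Theorem 8.4 gives one direction, since a TM uses space $O(T)$ in time $T$.

For the other direction, fix a program $t$. Any symbol of the code $t\,\overline i$ is computable from $i$ in logarithmic space. Run the TM of Proposition 7.3 on this code, recomputing its symbols when needed. Read off the answer using Proposition 7.4. ∎

The logarithmic factor in $S(\rho)$ is exactly the right one.

**Corollary 9.2 (The power of a heap).** *Let $w(n)\ge1$. Under each strategy and policy, a language is decided by a term using $O(w(n))$ words if and only if it belongs to*

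$$
\mathsf{DSPACE}\bigl(w(n)\log(w(n)+n+2)\bigr).
$$

*The equivalence also holds when both sides are required to run in polynomial time.*

*Proof.* The forward direction follows from Theorem 9.1. For the converse, apply (1) with $S=O(w\log(w+n+2))$. Either $m\le w$, or $\log(n+m+2)\ge\log(n+w+2)$. In both cases $m=O(w)$, so $W(\rho)=O(w)$. Both simulations have polynomial time overhead. ∎

Three special cases are worth stating.

- A constant number of live words characterizes $\mathsf L$.
- Polylogarithmically many live words, with polynomially many β-steps, characterize $\mathsf{SC}$.
- Linearly many live words characterize $\mathsf{DSPACE}(n\log n)$. By the space hierarchy theorem, the number of words *alone* is not a reasonable measure.

**Linked Environments.** Under the keep policy, environments can be stored as linked lists with shared tails, counting each live node once. Every live node belongs to some environment counted in Definition 7.1, so Theorem 8.4 still holds. The proof of Proposition 7.3 also applies, with list nodes treated as further cells. Theorem 9.1 therefore covers linked environments with an ordinary tracing collector.

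Two features of the machine are used throughout: a variable argument is passed as an address, and a closed term gets an empty environment. We make no claim for machines that lack them.

## 10. Conclusions

The table summarizes the results. The first three rows hold down to logarithmic space.

| Model | Time | Space | Status |
|---|---|---|---|
| Deterministic RAM | logarithmic cost | contents, without addresses | strictly reasonable (Theorem 6.1) |
| Call-by-name and call-by-value | β-steps | live heap, in bits | strictly reasonable (Theorem 9.1) |
| Call-by-need | β-steps | live heap, in bits | strictly reasonable (Theorem 9.1) |
| All three strategies | any | live heap, in words | unreasonable (Corollary 9.2) |
| Nondeterministic RAM | any | contents, without addresses | unreasonable under the exponential time hypothesis (Proposition 6.2) |

The traditional measures treat the names of cells differently, and each is right to do so. A RAM computes its addresses, so a simulator can recompute them and need not pay for them. A functional program stores its pointers, so it can keep information in them and must pay for them.

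The simulation of Theorem 5.2 is quadratic in the running time. We do not know whether its time overhead can be made polylogarithmic on a RAM with contiguous memory.

## Appendix A. Proof of Lemma 8.1

**The Translation.** Let $P$ have labels $1,\dots,\ell$, starting at label 1, and registers $r_1,\dots,r_d$. Write $Z$ for the sequence of variables $p_1\cdots p_\ell\,r_1\cdots r_d$, and $\lambda Z$ for abstraction over all of them. For a label $j$ and distinct registers $r,r'$, define the closed terms

$$
\begin{aligned}
J_j&=\lambda Z.\,p_j\,Z,\\
J_j^{r}&=\lambda y.\lambda Z.\,p_j\,Z[r:=y],\\
J_j^{r,r'}&=\lambda y.\lambda z.\lambda Z.\,p_j\,Z[r:=y,\ r':=z].
\end{aligned}
$$

The brackets indicate replacement within the sequence $Z$. Let

$$
C=\lambda x_0.\lambda x_1.\lambda x_\varepsilon.\,x_0\,y,
\qquad
D=\lambda c.\,c\,y\,z .
$$

The instruction at label $g$ becomes the closed term $I_g=\lambda Z.\,u_g$, where $u_g$ is given by the table.

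| Instruction | $u_g$ |
|---|---|
| $r:=r'$, go to $j$ | $J_j^r\ r'\ Z$ |
| $r:=0\cdot r'$, go to $j$ | $(\lambda y.\lambda k.\,k\,C)\ r'\ J_j^r\ Z$ |
| $r:=\langle r',r''\rangle$, go to $j$ | $(\lambda y.\lambda z.\lambda k.\,k\,D)\ r'\ r''\ J_j^r\ Z$ |
| $\langle r,r'\rangle:=r''$, go to $j$ | $r''\ J_j^{r,r'}\ Z$ |
| branch on $r'$ to $j_0$, $j_1$, or $j_\varepsilon$, with the tail in $r$ | $r'\ J_{j_0}^r\ J_{j_1}^r\ J_{j_\varepsilon}\ Z$ |
| halt with $b$ | $B_b$ |

Finally, with $d$ occurrences of $y$ in the inner application, set

$$
\overline P=\lambda y.\,(\lambda p_1\ldots\lambda p_\ell.\ p_1\,p_1\cdots p_\ell\,y\cdots y)\ I_1\cdots I_\ell .
$$

Every argument in $\overline P\,\overline i$ is a variable or an abstraction, a device taken from [DLA17]. Only $\mathsf{sea}_1$, $\mathsf{sea}_2$, $\beta$, and $\mathsf{sub}$ occur. The three strategies therefore give the same run, and no cell is ever modified.

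**The Invariant.** An address *represents* an atom $s$ if its cell is $(\overline s,\emptyset)$. Each live record is represented by one designated address, whose cell is:

- $(C,e)$ for a record $0\cdot y$, where $e(y)$ represents its field;
- $(D,e)$ for a record $\langle y,z\rangle$, where $e(y)$ and $e(z)$ represent its fields.

In both cases $e$ has at most one further entry, which points to a cell with an empty environment.

A configuration of $P$ at label $g$ is represented by the state $(I_g,\emptyset,\sigma)$ with

$$
\sigma=c_1\cdots c_\ell\cdot a_1\cdots a_d .
$$

Here the cell at $c_j$ is $(I_j,\emptyset)$, and $a_j$ represents the value of $r_j$.

The run from $\overline P\,\overline i$ first allocates $(\overline i,\emptyset)$ and the cells $(I_j,\emptyset)$. After $O(1)$ transitions it reaches a representation of the initial configuration.

**One Instruction.** From $(I_g,\emptyset,\sigma)$, the machine binds $Z$. For a halt instruction, it is then in the final state $(B_b,\emptyset,\epsilon)$.

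Otherwise it pushes $\sigma$ back and pushes the remaining arguments of $u_g$. Those of the form $J$ are closed, so they receive fresh cells with empty environments. The machine is now at the head of $u_g$.

Observe first how the terms $J$ behave. Suppose that $J_j$, $J_j^r$, or $J_j^{r,r'}$ is entered with respectively zero, one, or two addresses above $\sigma$. In $O(1)$ transitions the machine reaches $(I_j,\emptyset,\sigma')$, where $\sigma'$ is $\sigma$ with the indicated registers replaced by those addresses. It remains to check that each instruction enters the right term $J$ with the right addresses.

- *Copy.* The head is $J_j^r$, and the address of $r'$ is on top of the stack.
- *Allocation.* The head is closed, so its environment is empty under both policies. It binds the fields and $k$, allocates a cell for $C$ or $D$, and enters $J_j^r$ with the new address. The new environment contains the fields and, under keep, the entry for $k$. That entry points to $(J_j^r,\emptyset)$. Designate the new address for the new record.
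- *Loading a pair.* The machine enters $(D,e)$ and binds $c$. It then enters $J_j^{r,r'}$ with $e(y)\cdot e(z)$ on top of the stack.
- *Branching on a record.* The machine enters $(C,e)$ and binds the three continuations. It then enters $J_{j_0}^r$ with $e(y)$ on top of the stack.
- *Branching on an atom $bs$.* The machine enters $(\overline{bs},\emptyset)$ and binds the three continuations. It allocates $(\overline s,\emptyset)$, since $\overline s$ is closed, and enters $J_{j_b}^r$ with that address.
- *Branching on the empty atom.* The machine binds the three continuations and enters $J_{j_\varepsilon}$ with stack $\sigma$.

Each case preserves the invariant. It takes a bounded number of transitions, at least one of which is $\beta$. This proves the claims about the result, the time, and divergence.

**Space.** Consider a state that represents a configuration with at most $m$ live records. Its live cells are:

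- the $\ell$ instruction cells;
- at most $d$ cells for atoms held in registers;
- for each live record, its own cell, at most two cells for atoms, and at most one cell for a continuation.

There are thus at most $\ell+d+4m$ live cells. Before the next such state, only $O(1)$ cells are allocated, and a dead cell never becomes live again.

The stack has length $O(1)$ throughout. Every environment has $O(1)$ entries, because its variables are bound either in $\overline P$ or in a single layer of the input string. Hence $W(\rho)=O(m+1)$. ∎
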